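\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prob}[thm]{Problem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sub}{sub}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\adj}{adj}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{^{\rm T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Arithmetic invariants for cospectral graphs]{A complete set of arithmetic invariants for cospectral graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N_m(G)$ be the number of walks of length $m$ in a graph $G$. Ji, Tang, Wang and Zhang proved that $N_m(G)\equiv N_m(H)\pmod 4$ for cospectral graphs $G$ and $H$. We determine exactly which sequences $(N_m(G)-N_m(H))_{m\ge0}$ arise from cospectral pairs. We also replace cospectrality by a necessary and sufficient condition for the congruence, and we classify all congruences between subgraph counts that cospectral graphs satisfy. There are two applications to the polynomial reconstruction problem: i) the polynomial deck of every graph with at least three vertices determines its characteristic polynomial modulo $4$, which settles the case left open by Spier; ii) almost all graphs are determined up to isomorphism by their polynomial deck.
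\end{abstract}

\subjclass[2020]{Primary 05C50.}
\maketitle

\noindent\textbf{Keywords:} Graph spectra; Cospectral graphs; Graph invariants; Walks; Polynomial reconstruction

\section{Introduction}

Let $G$ be a simple graph on $n$ vertices with adjacency matrix $A=A(G)$ and characteristic polynomial $\phi(G;x)=\det(xI-A)$. Graphs with the same characteristic polynomial are \emph{cospectral}, and a function that agrees on any two cospectral graphs is an \emph{invariant for cospectral graphs}. The number $\Tr(A^m)$ of closed walks of length $m$ is such an invariant. For $m\ge2$, the number $N_m(G)=e\T A^me$ of all walks of length $m$ is not; here $e$ is the all-one vector. Its residue modulo $4$, however, is an invariant.

\begin{thm}[Ji, Tang, Wang and Zhang \cite{JTWZ}]\label{old}
If $G$ and $H$ are cospectral, then $N_m(G)\equiv N_m(H)\pmod 4$ for all $m\ge0$. Equivalently, their complements satisfy $\phi(\bar G;x)\equiv\phi(\bar H;x)\pmod4$.
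\end{thm}

This congruence also follows from the count of dihedral classes of closed walks by Harary and Schwenk \cite[Corollary 5a]{HS}; see \cite[Lemma 2.2]{GY}. For related work on Seidel matrices, see \cite{GY,GP}. Spier \cite[Theorem 12]{Sp} weakened the hypothesis of Theorem~\ref{old} to $\phi(G;x)\equiv\phi(H;x)\pmod4$, and reported computations suggesting that no other prime power, apart from $2$, behaves in this way. In \cite{JTWZ}, Theorem~\ref{old} was a response to the problem of finding more invariants for cospectral graphs. We ask for all of them.

\begin{prob}\label{prob}
What are all the restrictions that cospectrality imposes on the differences $N_m(G)-N_m(H)$? Which congruences between subgraph counts hold for all cospectral pairs?
\end{prob}

\subsection{Main results}

Our first result answers the first question, for all lengths $m$ simultaneously.

\begin{thm}\label{exact}
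Let $(d_m)_{m\ge0}$ be a sequence of integers. There are cospectral graphs $G$ and $H$ with $N_m(G)-N_m(H)=d_m$ for all $m\ge0$ if and only if
\begin{enumerate}
\item[(i)] $d_0=d_1=0$, and $4\mid d_m$ for all $m$; and
\item[(ii)] there is a monic polynomial $f=\sum_jf_jx^j\in\Z[x]$, whose roots are real and simple, such that $\sum_jf_jd_{m+j}=0$ for all $m\ge0$.
\end{enumerate}
\end{thm}

Any list $d_0,\dots,d_M$ extends to a sequence satisfying (ii), with $f=x(x-1)\cdots(x-M)$. Hence \emph{every} list $d_2,\dots,d_M$ of multiples of $4$ occurs. So the modulus $4$ is optimal for each $m\ge2$, and there is no further relation among any finite number of the differences. The graphs we construct are in general disconnected.

Next we find the weakest hypothesis for the congruence. By Sachs' theorem \cite{CDS}, we can write
\begin{equation}\label{uv}
\phi(G;x)=x^{\eps}u(x)^2+2v(x),\qquad \eps=n-2\lfloor n/2\rfloor,
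\end{equation}
with $u,v\in\Z[x]$ and $u$ monic of degree $\lfloor n/2\rfloor$. Both $u$ and $v$ are unique modulo $2$. Rational functions are expanded in powers of $x^{-1}$, and congruences are read coefficientwise.

\begin{thm}\label{formula}
Every graph $G$ satisfies
\begin{align}
\sum_{m\ge1}N_m(G)x^{-m}&\equiv\frac{2v(x)}{x^\eps u(x)^2}\pmod4,\label{key}\\
(-1)^nx\,\phi(\bar G;-x-1)&\equiv(x+n)\phi(G;x)+2v(x)\pmod 4.\label{compl}
\end{align}
Two graphs $G$ and $H$ of the same order satisfy $N_m(G)\equiv N_m(H)\pmod4$ for all $m\geq0$ if and only if $\phi(G;x)\phi(H;x)$ is congruent modulo $4$ to the square of an integral polynomial.
\end{thm}

This contains Theorem~\ref{old} and Spier's extension. The criterion also holds for pairs such as $K_5$ and $5K_1$, whose characteristic polynomials differ even modulo $2$.

For the second question, let $\sub(F,G)$ be the number of subgraphs of $G$ isomorphic to $F$. Define $\lambda_k(G)$ recursively by $\Tr(A^k)=\sum_{j\mid k}j\lambda_j(G)$, and put
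\[
\tau_1=n,\qquad \tau_k=\lambda_k\ \ (k\text{ even}),\qquad \tau_k=\lambda_k/2\ \ (k\ge3\text{ odd}).
\]
These are integer-valued invariants for cospectral graphs. Lemma~\ref{neck} below gives $N_m\equiv2\sum_{j\mid m}\tau_{2j}\pmod4$ for $m\ge1$. Every congruence for subgraph counts arises in the same way.

\begin{thm}\label{class}
Let $\mathcal F$ be a finite set of connected graphs.
\begin{enumerate}
\item[(i)] Let $\Gamma$ be an abelian group and $c_F\in\Gamma$ for $F\in\mathcal F$. Then $\Phi(G)=\sum_{F\in\mathcal F}\sub(F,G)c_F$ is an invariant for cospectral graphs if and only if $\Phi$ is a finite linear combination of the $\tau_k$ with coefficients in $\Gamma$.
\item[(ii)] Let $q\ge2$. An invariant for cospectral graphs that is a function of the residues $\sub(F,G)\bmod q$, $F\in\mathcal F$, is a function of finitely many residues $\tau_k(G)\bmod q$.
\end{enumerate}
\end{thm}

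Counts of disconnected graphs are rational polynomials in counts of connected ones \cite{Wh}, so (ii) covers them too after enlarging $q$. For real coefficients, statements like (i) belong to the theory of homomorphism indistinguishability; see \cite{Se}. The point here is that $\Gamma$ may have torsion.

\subsection{Applications}

The \emph{polynomial deck} $\mathcal P(G)$ is the multiset of the polynomials $\phi(G-i;x)$, $i\in V(G)$. Their sum is $\phi'(G;x)$, so only the constant term of $\phi(G;x)$ is missing. Cvetkovi\'c's polynomial reconstruction problem asks whether $\mathcal P(G)$ determines this term when $n\ge3$; see the survey \cite{SS}. Let $W(G)=[e,Ae,\dots,A^{n-1}e]$ be the walk matrix. Using Theorem~\ref{old}, Spier proved the following.

\begin{thm}[Spier {\cite[Theorem 9]{Sp}}]\label{spier}
Let $n\ge3$. If $n$ is even, or if $W(G)$ has rank less than $\lceil n/2\rceil$ over $\F_2$, then $\mathcal P(G)$ determines $\phi(G;x)$ modulo $4$.
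\end{thm}

He posed the remaining case as an open problem. We use \eqref{key} to treat all odd $n$.

\begin{thm}\label{mod4}
If $n\ge3$ is odd, then $\mathcal P(G)$ determines $\phi(G;x)$ modulo $4$. With Theorem~\ref{spier}, the same therefore holds for every $n\ge3$.
\end{thm}

Usually this is enough to recover the graph itself. Say that $G$ is \emph{determined by its polynomial deck} if $\mathcal P(H)=\mathcal P(G)$ implies $H\cong G$. As in \cite{JTWZ}, let $\eta(G)$ be the integer $2^{-\lfloor n/2\rfloor}|\det W(G)|$.

\begin{thm}\label{deck}
Let $n\ge3$.
\begin{enumerate}
\item[(i)] If $\eta(G)$ is odd, then $G$ is determined by its polynomial deck.
\item[(ii)] A uniformly random graph on $n$ labelled vertices is determined by its polynomial deck with probability $1-O(n^{-1/800})$.
\end{enumerate}
\end{thm}

Thus the polynomial reconstruction problem has a positive answer for almost all graphs; we do not settle it for all graphs. Spier \cite[Corollary 6]{Sp} reconstructs almost all graphs when the polynomial deck of the complement is given as well, paired with $\mathcal P(G)$. Our starting point is an analogue modulo $4$ of Tutte's argument \cite{Tu} for graphs with irreducible characteristic polynomial. Related $2$-adic questions occur in Xiang's proof \cite[Section 8]{X} that almost all graphs are determined by their generalized spectrum, which we do not use.

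Section~\ref{s2} contains preliminary lemmas. Theorems~\ref{exact} and~\ref{formula} are proved in Section~\ref{s3}, Theorem~\ref{class} in Section~\ref{s4}, and Theorems~\ref{mod4} and~\ref{deck} in Section~\ref{s5}.

\section{Notation and Preliminary Lemmas}\label{s2}

We write $P_k$ and $C_k$ for the path and the cycle on $k$ vertices, and
\[
w_G=e\T(xI-A)^{-1}e=\sum_{m\ge0}N_m(G)x^{-m-1}.
\]
Regard a closed walk as a periodic map $c:\Z\to V(G)$ with $c(i)$ adjacent to $c(i+1)$ for all $i$. A \emph{necklace of length $k$} is a translation class of such maps with least period $k$. The number of these necklaces is $\lambda_k$. Let $s_k$ be the number of them that are fixed by reversal, so that $\lambda_k\equiv s_k\pmod2$. The next lemma is a form of the counting argument in \cite{HS,JTWZ}.

\begin{lem}\label{neck}
We have $s_k=0$ for odd $k$, and $N_m=2\sum_{j\mid m}s_{2j}$ for $m\ge1$.
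\end{lem}

\begin{proof}
The necklace of $c$, of length $k$, is fixed by reversal exactly when there is an $r$ with $c(r-i)=c(i)$ for all $i$. Such $r$ form one residue class modulo $k$. They are all even, since otherwise two consecutive values of $c$ would coincide. Hence $k$ is even, and exactly two of the $k$ translates of $c$ satisfy $c(-i)=c(i)$ for all $i$. Finally, walks of length $m$ correspond bijectively to maps with $c(-i)=c(i)=c(i+2m)$ for all $i$.
\end{proof}

Let $\cD$ be the set of all series $w_G-w_H$ with $G$ and $H$ cospectral. Taking disjoint unions and exchanging $G$ with $H$ shows that $\cD$ is an additive group. The next lemma uses a classical doubling construction; compare \cite{GM}.

\begin{lem}\label{twin}
Let $X$ be a symmetric matrix with even diagonal, and let $Y$ be a matrix with the same number of rows and with $r$ columns. Suppose that all their entries are nonnegative integers. Put $R=(xI-X)^{-1}$, $a=Y\T Re$ and $\Sigma=(xI-2Y\T RY)^{-1}$. Then
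\[
\delta(X,Y):=2a\T\Sigma a-e\T\Sigma e+r/x\in\cD.
\]
\end{lem}

\begin{proof}
Consider
\[
M_1=\begin{pmatrix}X&0&Y\\0&X&Y\\Y\T&Y\T&0\end{pmatrix}\oplus 0_r,\qquad
M_2=\begin{pmatrix}X&Y&Y\\Y\T&0&0\\Y\T&0&0\end{pmatrix}\oplus X.
\]
Both are orthogonally similar to $\left(\begin{smallmatrix}X&\sqrt2Y\\\sqrt2Y\T&0\end{smallmatrix}\right)\oplus X\oplus0_r$. Schur complements give
\begin{align*}
e\T(xI-M_1)^{-1}e&=2e\T Re+(e+2a)\T\Sigma(e+2a)+r/x,\\
e\T(xI-M_2)^{-1}e&=2e\T Re+2(e+a)\T\Sigma(e+a).
\end{align*}
The difference is $\delta(X,Y)$. This proves the lemma when $M_1$ and $M_2$ are adjacency matrices.

In general, let $k$ exceed all entries of $X$ and $Y$. Replace each entry by a $k\times k$ circulant $(0,1)$-matrix whose row sums equal that entry. Since the diagonal of $X$ is even, this can be done so that $X$ becomes an adjacency matrix. The replacement multiplies each $e\T M_i^me$ by $k$, so $k\delta(X,Y)\in\cD$. The same holds for $k+1$, and we subtract.
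\end{proof}

The remaining facts are needed only in Section~\ref{s5}; they are essentially known \cite{W,Sp}. Let $z_j\in\F_2^n$ be the reduction of $A^je$, and let $L$ be the span of all the $z_j$. For $y\in\F_2^n$, let $\wt(y)$ be its weight and put $Q_A(y)=\sum_{i<j}A_{ij}y_iy_j\in\F_2$.

\begin{lem}\label{two}
The following hold over $\F_2$.
\begin{enumerate}
\item[(i)] $z_i\T z_j=0$ unless $i=j=0$. The function $Q_A$ is linear on $L$, and $\wt/2$ is linear on $\langle z_1,z_2,\dots\rangle$.
\item[(ii)] $N_{2j+1}/2=Q_A(z_j)$ for $j\ge0$, and $N_{2j}/2=\wt(z_j)/2$ for $j\ge1$.
\item[(iii)] $z_j$ is the diagonal of $A^{2j}$, and $A^\eps u(A)e=0$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{neck}, $N_m$ is even for $m\ge1$. Also $Q_A(y+z)=Q_A(y)+Q_A(z)+y\T Az$, and $\wt(y+z)\equiv\wt(y)+\wt(z)+2y\T z\pmod4$. This gives (i). An integral vector $y$ with reduction $\bar y$ satisfies $y\T Ay\equiv2Q_A(\bar y)$ and $y\T y\equiv\wt(\bar y)\pmod4$, which gives (ii). For a symmetric matrix $M$ over $\F_2$, the diagonal of $M^2$ is $Me$. Apply this to $A^j$, and to $A^\eps u(A)$, whose square vanishes by the Cayley--Hamilton theorem.
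\end{proof}

\section{Proofs of Theorems~\ref{exact} and~\ref{formula}}\label{s3}

\begin{proof}[Proof of Theorem~\ref{formula}]
Put $t=1/x$. Comparing logarithms gives $\det(I-tA)=\prod_{k\ge1}(1-t^k)^{\lambda_k}$. We use $\lambda_k\equiv s_k\pmod 2$, Lemma~\ref{neck}, and the identity
\[
1-t^{2j}=(1-t^j)^2\Bigl(1+\frac{2t^j}{1-t^j}\Bigr).
\]
They show that, for some $U\in1+t\Z[[t]]$,
\[
\det(I-tA)=U^2\prod_{j\ge1}\Bigl(1+\frac{2t^j}{1-t^j}\Bigr)^{s_{2j}}\equiv U^2\Bigl(1+\sum_{m\ge1}N_mt^m\Bigr)\pmod4.
\]
Reduction modulo $2$ gives $U\equiv x^{-\lfloor n/2\rfloor}u\pmod2$. Series that agree modulo $2$ have squares that agree modulo $4$. Hence $\phi(G;x)\equiv x^\eps u^2(1+\sum_{m\ge1}N_mx^{-m})\pmod4$, which is \eqref{key}. Now \eqref{compl} follows from
\[
(-1)^n\phi(\bar G;-x-1)=\det(xI-A+ee\T)=\phi(G;x)(1+w_G).
\]

For two graphs of order $n$, put $h=x^\eps u_Gu_H$. Since all $N_m$ with $m\ge1$ are even,
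\[
\phi(G;x)\phi(H;x)\equiv h^2\Bigl(1+\sum_{m\ge1}\bigl(N_m(G)-N_m(H)\bigr)x^{-m}\Bigr)\pmod4.
\]
If the left side is congruent to $p^2$, then $p\equiv h\pmod2$, so $p^2\equiv h^2\pmod4$ and the sum vanishes modulo $4$. The converse is immediate.
\end{proof}

Let $\cM$ be the set of series $\sum_md_mx^{-m-1}$, where $(d_m)$ is an integer sequence satisfying $d_0=d_1=0$ and condition (ii) of Theorem~\ref{exact}. Equivalently, $\cM$ consists of the fractions $r/f$, where $f$ is as in that condition, $r\in\Z[x]$, and $\deg r\le\deg f-3$. It is an additive group. If all coefficients of $\rho\in\cM$ are divisible by $k$, then $\rho/k\in\cM$. Theorem~\ref{exact} says that $\cD=4\cM$. We first prove this up to a bounded power of $2$.

\begin{lem}\label{l32}
We have $32\cM\subseteq\cD$.
\end{lem}

\begin{proof}
\textbf{Step 1.} Let $X_0$ be any symmetric integral matrix with zero diagonal, and let $y_0$ be an integral vector. Put $\rho=(xI-X_0)^{-1}y_0$, $\alpha=e\T\rho$ and $\beta=y_0\T\rho$. We claim that
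\begin{equation}\label{sq}
\frac{4\alpha^2}{x-12\beta}\in\cD.
\end{equation}
Choose an integer $K\ge1$ that bounds the absolute values of the entries of $X_0$ and $y_0$. Put
\[
y=(y_0,y_0,-y_0),\qquad z=K(e,e,2e),\qquad X=(X_0\oplus X_0\oplus X_0)+2zz\T.
\]
Then $X$ and $z\pm y$ are nonnegative, and $X$ has even diagonal. The vector $z$ is orthogonal to $(X_0\oplus X_0\oplus X_0)^my$ for every $m$. Hence $R=(xI-X)^{-1}$ satisfies $Ry=(\rho,\rho,-\rho)$, and
\[
z\T Ry=0,\qquad e\T Ry=\alpha,\qquad y\T Ry=3\beta.
\]
Apply Lemma~\ref{twin} to $Y=[z+y,\,z-y]$ and to $Y'=[z,\,z]$. With $\xi=(1,-1)\T$, we have
\[
Y\T Re=(z\T Re)e+\alpha\xi,\qquad Y\T RY=(z\T Rz)ee\T+3\beta\xi\xi\T,
\]
and the same formulas hold for $Y'$ with $\alpha$ and $\beta$ replaced by $0$. Since $\xi\T e=0$, we obtain $\delta(X,Y)-\delta(X,Y')=4\alpha^2/(x-12\beta)$. This proves \eqref{sq}.

\smallskip\noindent\textbf{Step 2.} Let $\Lambda$ be a diagonal matrix with entries $\sigma_i=\pm1$. Replacing $(X_0,y_0)$ by $(\Lambda X_0\Lambda,\Lambda y_0)$ preserves $\beta$ and replaces $\alpha$ by $\sum_i\sigma_i\rho_i$. Fix $i\ne j$, multiply \eqref{sq} by $\sigma_i\sigma_j$, and sum over the four choices of $(\sigma_i,\sigma_j)$, keeping the other signs fixed. This gives
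\begin{equation}\label{bil}
\frac{32\rho_i\rho_j}{x-12\beta}\in\cD\qquad(i\ne j).
\end{equation}

\smallskip\noindent\textbf{Step 3.} Let $r/f\in\cM$ be nonzero, and let $\ell=\deg f$. We now realize $f$ inside a symmetric integral matrix, in the spirit of \cite{E,BEG}. Put $p=(1,x,\dots,x^{\ell-1})\T$. Let $C$ be the companion matrix with $(xI-C)p=fe_\ell$, where $e_\ell$ is the last standard basis vector.

The matrix $T=\sum_{f(\theta)=0}p(\theta)p(\theta)\T$ is rational. It is positive definite because the roots of $f$ are real and simple. Also $CT$ is symmetric, and hence so is $T^{-1}C$. For a large integer $k$, the matrix $kT^{-1}-I$ is positive definite, so it equals $M\T M$ for some rectangular rational matrix $M$. Choose an integer $h\ge1$ with $hM$ integral. Then
\[
S:=h^2kT^{-1}=h^2I+(hM)\T(hM)=I+E\T E
\]
for some integral matrix $E$, and $SC$ is symmetric. Put
\[
\Pi=\begin{pmatrix}I\\E\end{pmatrix},\qquad
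X_1=\begin{pmatrix}C+C\T-SC&C\T E\T\\EC&0\end{pmatrix},\qquad y_1=\Pi e_\ell.
\]
Then $X_1$ is symmetric and integral, and $X_1\Pi=\Pi C$. Hence $(xI-X_1)^{-1}y_1=\Pi p/f$.

Let $\Delta$ be the diagonal part of $X_1$, and take
\[
X_0=\begin{pmatrix}X_1-\Delta&\Delta\\\Delta&X_1-\Delta\end{pmatrix},\qquad y_0=(y_1,y_1).
\]
Then $\rho=(\Pi p/f,\Pi p/f)$. So each of $1/f,\dots,x^{\ell-1}/f$ occurs at least twice among the $\rho_i$. Moreover $x-12\beta=F/f$, with $F\in\Z[x]$ monic of degree $\ell+1$. By \eqref{bil}, $32x^j/(fF)\in\cD$ for $0\le j\le2\ell-2$. Since $\deg(rF)\le2\ell-2$, it follows that $32r/f=32rF/(fF)\in\cD$.
\end{proof}

\begin{lem}\label{l8}
For every $\rho\in\cM$ there is $\delta\in\cD$ with $\delta\equiv4\rho\pmod8$.
\end{lem}

\begin{proof}
The cospectral graphs $K_{1,4}$ and $C_4\cup K_1$ give the element
\[
\frac4{x(x^2-4)}\equiv4x^{-3}\pmod8
\]
of $\cD$. Next put $p_j=\phi(P_j;x)$, with $p_0=1$ and $p_{-1}=0$. Let $X$ be the adjacency matrix of two disjoint copies of $P_k$, let $R=(xI-X)^{-1}$, and let $1\le i<k$. Let $Y$ be the indicator vector of the vertices $i$ and $k$ of the first copy. Let $Y'$ be that of the vertex $i$ of the first copy and the vertex $k$ of the second. These two vectors give the same $a$ in Lemma~\ref{twin}. The series $b=Y\T RY$ and $b'=Y'^{\rm T}RY'$ differ by $2R_{ik}=2p_{i-1}/p_k$. Hence
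\[
\delta(X,Y)-\delta(X,Y')=\frac{4(2a^2-1)}{(x-2b)(x-2b')}\cdot\frac{p_{i-1}}{p_k}\equiv\frac{4p_{i-1}}{x^2p_k}\pmod8.
\]
By linearity, $4h/(x^2p_k)$ is attained modulo $8$ for every $h\in\Z[x]$ of degree at most $k-2$.

Now let $\rho=r/f=d_2x^{-3}+\cdots$. The recurrence $p_{j+1}=xp_j-p_{j-1}$ is reversible, so it is purely periodic in the finite ring $\F_2[x]/(xf)$. As $p_{-1}=0$, the polynomial $xf$ divides $p_k$ modulo $2$ for some $k\ge2$. Therefore $x^2\rho-d_2/x\equiv h/p_k\pmod2$ with $\deg h\le k-2$. So $\rho\equiv d_2x^{-3}+h/(x^2p_k)\pmod2$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact}]
Cospectral graphs have the same numbers of vertices and edges and the same minimal polynomial, whose roots are real and simple. Together with Theorem~\ref{formula}, this gives $\cD\subseteq4\cM$. Lemma~\ref{l8} then gives $4\cM=\cD+8\cM$. Iterating, we get $4\cM=\cD+32\cM$, which equals $\cD$ by Lemma~\ref{l32}.
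\end{proof}

\section{Proof of Theorem~\ref{class}}\label{s4}

The proof combines Godsil--McKay switching \cite{GM} with a parity gadget of the kind used in \cite{CFI}.

\begin{proof}[Proof of Theorem~\ref{class}]
(i) Every combination of the $\tau_k$ is an invariant. For the converse, suppose that $\Phi$ is an invariant, and put $c_F=0$ for $F\notin\mathcal F$.

\smallskip\noindent\textbf{Step 1: paths and cycles.} Sort necklaces by the subgraph that they traverse. This expresses each $\tau_k$ as a finite integral combination of counts of connected graphs; for odd $k\ge3$ we use that necklaces come in reverse pairs. These expressions have the following properties.
\begin{itemize}
\item $\tau_1=\sub(P_1,\cdot)$.
\item In $\tau_{2j}$, the path $P_{j+1}$ has coefficient $1$, and no longer path occurs.
\item In $\tau_{2j+1}$ with $j\ge1$, the cycle $C_{2j+1}$ has coefficient $1$, and no longer cycle and no path occurs.
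\end{itemize}
We subtract multiples of the $\tau_k$ from $\Phi$, first for even $k$ and then for odd $k$, each in decreasing order. We may thus assume that $c_F=0$ for all paths and all odd cycles $F$.

Now $\Phi$ is additive on disjoint unions, it vanishes on paths, and $\Phi(C_{2j})=c_{C_{2j}}$. Since $\phi(C_{2j};x)=(x^2-4)\phi(P_{j-1};x)^2$, the graphs $C_{2j}\cup2P_1$ and $C_4\cup2P_{j-1}$ are cospectral. So $c_{C_{2j}}$ is the same for all $j\ge2$. Only finitely many coefficients are nonzero, so $c_{C_{2j}}=0$.

\smallskip\noindent\textbf{Step 2: all other graphs.} Suppose that some $c_F$ is nonzero. Choose such an $F$ with the most edges and, subject to this, the most vertices. By Step 1, $F$ has a vertex $o$ of degree at least $3$. Partition its neighbours into nonempty sets $V_1,V_2,V_3$. Form $G$ and $H$ by adding four new vertices to $F-o$, with neighbourhoods
\[
V_1\cup V_2\cup V_3,\ V_1,\ V_2,\ V_3\quad\text{in }G,\qquad
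V_1\cup V_2,\ V_1\cup V_3,\ V_2\cup V_3,\ \emptyset\quad\text{in }H.
\]
Each edge of $G$ or $H$ is a copy of an edge of $F$, which we call its colour. For $S\subseteq E(F)$, let $G_S$ and $H_S$ be the spanning subgraphs formed by the edges with colour in $S$. Their adjacency matrices have the form $\left(\begin{smallmatrix}X&Y\\Y\T&0\end{smallmatrix}\right)$, with the same $X$ and the same $YY\T$. Hence they are cospectral, and
\[
\sum_{S\subseteq E(F)}(-1)^{|E(F)\setminus S|}\bigl(\Phi(G_S)-\Phi(H_S)\bigr)=0.
\]

By inclusion--exclusion, the left side is the sum of $c_{F'}$ over the connected subgraphs $F'$ of $G$ that use every colour, minus the corresponding sum for $H$. Let $F'$ be such a subgraph with $c_{F'}\ne0$. By the choice of $F$, it uses every colour exactly once. It therefore contains $F-o$ and, again by the choice of $F$, exactly one new vertex. That vertex is adjacent to all of $V_1\cup V_2\cup V_3$. There is one such subgraph in $G$, isomorphic to $F$, and there is none in $H$. Thus $c_F=0$, a contradiction. So the reduced $\Phi$ is zero, which proves (i).

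\smallskip
(ii) Let $\pi(G)\in(\Z/q\Z)^{\mathcal F}$ be the vector of residues. It is additive on disjoint unions, so its values form a subgroup $\Omega$. The differences $\pi(G_1)-\pi(G_2)$ over cospectral pairs form a subgroup $\Omega_0$ of $\Omega$.

Suppose that $\Psi\circ\pi$ is an invariant. Given $\omega\in\Omega$ and a cospectral pair $G_1,G_2$, choose a graph $G$ with $\pi(G\cup G_2)=\omega$. Then
\[
\Psi(\omega)=\Psi(\pi(G\cup G_1))=\Psi\bigl(\omega+\pi(G_1)-\pi(G_2)\bigr).
\]
So $\Psi(\pi(G))$ depends only on the class of $\pi(G)$ in $\Gamma=(\Z/q\Z)^{\mathcal F}/\Omega_0$. That class is an invariant of the form treated in (i), and $q\Gamma=0$. This proves (ii).
\end{proof}

\section{Proofs of Theorems~\ref{mod4} and~\ref{deck}}\label{s5}

Let $\mathcal P(G)=\mathcal P(H)$ and $n\ge3$. Label the vertices so that $\phi(G-i;x)=\phi(H-i;x)=:\phi_i$ for every $i$. Write $A=A(G)$, $B=A(H)$, $\phi=\phi(G;x)$ and $\phi(H;x)=\phi+c$, where $c\in\Z$. The $(i,i)$ entries of $(xI-A)^{-1}$ and $(xI-B)^{-1}$ are $\phi_i/\phi$ and $\phi_i/(\phi+c)$. Hence
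\begin{equation}\label{diag}
(A^m)_{ii}=(B^m)_{ii}\qquad(0\le m<n).
\end{equation}
Let $D$ be the reduction of $A-B$ modulo $2$. It is \emph{alternating}, that is, symmetric with zero diagonal. We shall use that the alternating matrices vanishing on a subspace $V\subseteq\F_2^n$ are spanned by the matrices $ab\T+ba\T$ with $a,b\in V^\perp$. The symbols $u,v,z_j,L$ refer to $G$.

\begin{proof}[Proof of Theorem~\ref{mod4}]
Let $n=2k+1$. By \eqref{uv}, both constant terms are even. So $c$ is even, and we may use the same $u$ for $G$ and $H$. By \eqref{diag} and Lemma~\ref{two}(iii), $B^je\equiv A^je\pmod2$ for $j\le k$. Both sequences satisfy the recurrence given by $xu$, so this holds for all $j$. Hence $DL=0$. By \eqref{key},
\[
\sum_{m\ge1}\bigl(N_m(H)-N_m(G)\bigr)x^{-m}\equiv\frac{c}{xu^2}=cx^{-n}+\cdots\pmod4.
\]
By Lemma~\ref{two}, the linear function $\psi=Q_A+Q_B$ on $L$ therefore vanishes on $z_0,\dots,z_{k-1}$ and takes the value $c/2$ on $z_k$. We must show that $\psi(z_k)=0$.

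\smallskip\noindent\textbf{Case 1.} $\dim L\le k$. Then $z_k\in\langle z_0,\dots,z_{k-1}\rangle$, so $\psi(z_k)=0$.

\smallskip\noindent\textbf{Case 2.} $\dim L=k+1$. Work over $\F_2$. We have $L^\perp=\langle z_1,\dots,z_k\rangle$, so $D$ is a sum of matrices $z_rz_s\T+z_sz_r\T$ with $1\le r<s$. Each of these equals $AX+XA$ for $X=\sum_{i=r}^{s-1}z_iz_{r+s-1-i}\T$. Thus $D=AX+XA$, where $X$ is a sum of matrices $z_iz_j\T$ with $i,j\ge1$. Since $DX=0$, we get $B(I+X)=(I+X)A$. Therefore $h(B)(I+X)=(I+X)h(A)$ for every polynomial $h$. If $u\mid h$, then $h(B)X=0=Xh(A)$ by Lemma~\ref{two}(iii). It follows that
\begin{equation}\label{hAB}
h(A)=h(B)\text{ over }\F_2\text{ whenever $h$ is congruent to a constant modulo }u.
\end{equation}

The map $p\mapsto xp^2$, from the polynomials of degree less than $k$ to $\F_2[x]/(u)$, is linear, and both spaces have dimension $k$. So there is a nonzero $p$, of degree $j<k$, such that $xp^2\equiv0$ or $1$ modulo $u$. Lift $p$ to a monic integral polynomial and put $h=xp^2$. The symmetric integral matrices $h(A)$ and $h(B)$ agree modulo $2$ by \eqref{hAB}, and they have the same diagonal by \eqref{diag}. Hence $y\T h(A)y\equiv y\T h(B)y\pmod4$ for all $y\in\Z^n$. This says that $Q_A(p(A)y)=Q_B(p(B)y)$ for all $y\in\F_2^n$. For $y=z_{k-j}$, we have
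\[
p(A)y=p(B)y\in z_k+\langle z_0,\dots,z_{k-1}\rangle.
\]
So $\psi(z_k)=0$.
\end{proof}

From now on we know that $4\mid c$; for even $n$ this is Theorem~\ref{spier}. Let $g=\gcd(u,v)$, computed in $\F_2[x]$.

\begin{lem}\label{kill}
Over $\F_2$, the columns of $D$ lie in $L^\perp\cap\ker g(A)$.
\end{lem}

\begin{proof}
The two resolvents have the same diagonal modulo $2$. So $DL=0$ by Lemma~\ref{two}(iii), and the columns of $D$ lie in $L^\perp$.

For $i\ne j$, let $y$ and $y+\Delta$ be the $(i,j)$ entries of $\adj(xI-A)$ and $\adj(xI-B)$. Jacobi's identity gives $y^2=\phi_i\phi_j-\phi\cdot\phi(G-i-j;x)$, and similarly for $H$. Therefore $\Delta^2+2\Delta y$ lies in the ideal $(4,\phi)$ of $\Z[x]$. Reducing modulo $2$, we find $\Delta\equiv x^\eps ur\pmod2$ for some $r\in\Z[x]$. Then
\[
\Delta^2\equiv x^{2\eps}u^2r^2=x^\eps r^2(\phi-2v)\pmod4,
\]
so $2x^\eps r(uy-vr)\in(4,\phi)$. As $\phi$ is monic, this means that $u^2\mid r(uy+vr)$ in $\F_2[x]$.

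Let $\nu$ be the valuation at an irreducible polynomial over $\F_2$. If $\nu(r)<\nu(u)$, then $\nu(uy+vr)>\nu(u)$, and hence $\nu(vr)\ge\nu(u)$. The last inequality is trivial if $\nu(r)\ge\nu(u)$. Thus $u\mid vr$, and so $u\mid gr$.

Over $\F_2$, the $(i,j)$ entry of $(xI-B)^{-1}-(xI-A)^{-1}$ is $\Delta/\phi=r/u$. So $g$ times this matrix has polynomial entries. Its coefficients of $x^{-1}$ and $x^{-2}$ therefore vanish, which gives $g(B)=g(A)$ and $g(B)B=g(A)A$. Hence $g(A)D=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{deck}(i)]
Let $W=W(G)$. As in \cite{JTWZ}, let $W_1$ be $W$ with its first column multiplied by $2^\eps$. Then $\frac12W_1\T W$ is integral and has determinant $\eta(G)^2$.

Suppose that $\deg g\ge2$. Lift $x^\eps u^2/g\in\F_2[x]$ to a monic $h\in\Z[x]$, so that $\deg h\le n-2$. By \eqref{key}, $e\T A^mh(A)e\equiv0\pmod4$ for all $m\ge1$. Hence the coefficient vector of $xh$ is a nonzero null vector of $\frac12W_1\T W$ modulo $2$. This is impossible when $\eta(G)$ is odd, so $\deg g\le1$.

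Since $2^{n-\dim L}$ divides $\det W$, we have $\dim L\ge\lceil n/2\rceil$. Lemma~\ref{two}(i) now gives $L^\perp\subseteq L$. The $\F_2[x]$-module $L$ is cyclic, so $\dim(L\cap\ker g(A))\le\deg g\le1$. By Lemma~\ref{kill}, $D$ has rank at most $1$. An alternating matrix has even rank, so $D=0$ and $A=B$.
\end{proof}

For part (ii), $A$ is a uniformly random alternating matrix over $\F_2$, and we expose the vectors $y,Ay,A^2y,\dots$ one at a time. The description of alternating matrices given above has the following consequence.
\begin{quote}
$(*)$ Given linearly independent $y,Ay,\dots,A^{j-1}y$, the vector $A^jy$ is uniformly distributed on a coset of $\langle y,Ay,\dots,A^{j-1}y\rangle^\perp$.
\end{quote}
For $y=e$, this coset is the subspace itself, by Lemma~\ref{two}(i).

\begin{lem}\label{small}
Uniformly in $K\ge1$, we have $\Pr(\deg g>K)=O(2^{-K/4}+n2^{-n/8})$.
\end{lem}

\begin{proof}
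We work over $\F_2$. Put $\ell=\lceil n/2\rceil$ and $d=\dim L$. Let $\mu$ be the monic polynomial of degree $d$ with $\mu(A)e=0$. By Lemma~\ref{two}(iii), $x^\eps u=\mu\kappa$ with $\deg\kappa=\ell-d$.

\smallskip\noindent\textbf{Step 1: the distribution of $L$ and $\mu$.} Call a tuple $(y_0,\dots,y_{j-1})$ \emph{admissible} if it is linearly independent, $y_0=e$, and $y_r\T y_s=0$ unless $r=s=0$. Its span meets its orthogonal complement in $\langle y_\eps,\dots,y_{j-1}\rangle$. So it has $2^{n-j}-2^{j-\eps}$ admissible extensions by one vector. From $(*)$ we obtain the following.
\begin{itemize}
\item $\Pr(d=j)\le2^{j-\eps}/2^{n-j}=4^{j-\ell}$.
\item Given $d$, the tuple $(z_0,\dots,z_{d-1})$ is uniform among the admissible $d$-tuples.
\item Given this tuple and $d$, the polynomial $\mu$ is uniform among the monic multiples of $x^\eps$ of degree $d$.
\end{itemize}

\smallskip\noindent\textbf{Step 2: an exceptional event.} Call $L$ \emph{split} if some $y\notin\{0,e\}$ satisfies $\sum_iy_ia_ib_i=0$ for all $a,b\in L^\perp$. We show that this has probability $O(n2^{-n/8})$.

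Extend $(z_0,\dots,z_{d-1})$ at random to an admissible $\ell$-tuple, which is then uniformly distributed. Its orthogonal complement $C\subseteq L^\perp$ is a self-orthogonal subspace of the maximum dimension $\lfloor n/2\rfloor$. Each such subspace arises from $\prod_{j=1}^{\ell-1}(2^{\ell-\eps}-2^{j-\eps})$ tuples. Hence $C$ is uniform among these subspaces, and division gives their well-known number \cite{MST},
\[
S(n)=\prod_{i=1}^{\ell-1}(2^i+1),\qquad 2^{\binom\ell2}\le S(n)\le3\cdot2^{\binom\ell2}.
\]

If $L$ is split by $y$, then the restrictions of $C$ to the support of $y$ and to its complement are both self-orthogonal. By maximality, $C$ is their direct sum. So $C$ is a direct sum of self-orthogonal subspaces of maximum dimension on $s$ and $n-s$ coordinates, where $1\le s\le n/2$ and $\lceil s/2\rceil+\lceil(n-s)/2\rceil=\ell$. The probability of this is at most
\[
\sum_s\binom ns\frac{S(s)S(n-s)}{S(n)}\le9\sum_sn^s2^{-\lceil s/2\rceil\lceil(n-s)/2\rceil}\le9\sum_s(n2^{-n/8})^s=O(n2^{-n/8}).
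\]

\smallskip\noindent\textbf{Step 3: the distribution of $v$.} By Lemma~\ref{two}(i), there are polynomials $\alpha$ and $\beta$ of degree less than $d$ with
\[
\sum_{j\ge1}\frac{\wt(z_j)}2x^{-j}=\frac\alpha\mu,\qquad\sum_{j\ge0}Q_A(z_j)x^{-j-1}=\frac\beta\mu.
\]
Lemma~\ref{two}(ii) and \eqref{key} give $v/(x^\eps u^2)=(\alpha^2+x\beta^2)/\mu^2$, that is, $x^\eps v=\kappa^2(\alpha^2+x\beta^2)$. Therefore
\begin{equation}\label{gdiv}
g\ \text{ divides }\ \kappa^2\gcd(\mu,\alpha^2+x\beta^2).
\end{equation}

Condition on $z_0,\dots,z_d$, which fixes $L$, $\mu$ and $\alpha$, and suppose that $L$ is not split. Then $A$ is uniform on a coset of the span of the matrices $ab\T+ba\T$ with $a,b\in L^\perp$. Adding such a matrix to $A$ changes $Q_A(y)$ by $\sum_iy_ia_ib_i$ for $y\in L$. Since $L$ is not split, $Q_A(y)$ is uniform for every nonzero $y\in\langle z_1,\dots,z_{d-1}\rangle$. So $Q_A(z_1),\dots,Q_A(z_{d-1})$ are independent and uniform. Each value of $\beta$ thus has conditional probability at most $2^{1-d}$.

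Fix a monic polynomial $h$ of degree $j\le d$. By Step 1, given $d$ and $z_0,\dots,z_{d-1}$, it divides $\mu$ with probability at most $2^{1-j}$. The polynomials $\beta$ with $h\mid\alpha^2+x\beta^2$ lie in one coset of the ideal $\{p:h\mid xp^2\}$. The generator of this ideal has degree between $(j-1)/2$ and $j$. So $h\mid\alpha^2+x\beta^2$ has conditional probability at most $2^{1-(j-1)/2}$.

Now sum over the $2^j$ choices of $h$ and over $j>K/2$. The probability that $L$ is not split and the gcd in \eqref{gdiv} has degree greater than $K/2$ is $O(2^{-K/4})$. Finally, $\Pr(\deg\kappa>K/4)=O(2^{-K/2})$ by Step 1. The lemma follows from \eqref{gdiv} and Step 2.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{deck}(ii)]
Let $n$ be large and $K=\lfloor(\log_2n)/200\rfloor$. Let $Z$ be the set of nonzero $y\in\F_2^n$ for which $y,Ay,\dots,A^Ky$ are linearly dependent. By $(*)$, a fixed nonzero $y$ lies in $Z$ with probability at most
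\[
\sum_{j=1}^K\frac{2^j}{2^{n-j}}\le4^{K+1}2^{-n}.
\]
So $|Z|\ge8^K$ with probability at most $4\cdot2^{-K}$. By Hoeffding's inequality and the union bound, $Z$ contains a vector of weight at most $n/4$ with probability at most $4^{K+1}\exp(-n/8)$. By Lemma~\ref{small}, with probability $1-O(n^{-1/800})$ neither event occurs and $\deg g\le K$.

In that situation, let $H\not\cong G$ have the same polynomial deck as $G$. Then $D\ne0$, and by Lemma~\ref{kill} its column space lies in $Z\cup\{0\}$. So $D$ has rank at most $3K$, and each nonzero column has weight greater than $n/4$. View $D$ as a graph. By \eqref{diag} with $m=2$, corresponding vertices of $G$ and $H$ have equal degrees. Hence exactly half of the edges of $D$ at each vertex belong to $G$.

Fix a nonzero $D$ with these rank and weight bounds, and choose $s=\lfloor n/8\rfloor$ of its non-isolated vertices. Each has at least $n/8$ edges of $D$ to vertices that were not chosen, and these edge sets are disjoint. Condition on the adjacency in $G$ of all other pairs. A sum of $m$ fair bits takes any given value with probability at most $m^{-1/2}$. So the degree condition holds at all chosen vertices with probability at most
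\[
(n/8)^{-s/2}=n^{-(1/16+o(1))n}.
\]
There are at most $2^{6Kn}\le n^{0.03n}$ matrices of rank at most $3K$. Hence the probability that any such $D$ exists is $n^{-\Omega(n)}$, which completes the proof.
\end{proof}

We close with the pair of graphs used as an illustration in \cite{JTWZ}.

\begin{exa}
The two cospectral graphs on nine vertices in \cite[Section 4]{JTWZ} have
\[
\det(xI-A)=x^9-14x^7-10x^6+37x^5+24x^4-27x^3-16x^2+4x+2.
\]
Here $u=x^4+x^2+x$ and $v\equiv x^4+1\pmod2$. So \eqref{key} gives
\[
\sum_{m\ge1}N_mx^{-m}\equiv\frac{2(x^4+1)}{x^9+x^5+x^3}\equiv2x^{-5}+2x^{-11}+\cdots\pmod4.
\]
This agrees with the values $28,104,380,1412,5210,19308,\dots$ and $28,104,380,1408,5198,19248,\dots$ of $N_1,N_2,\dots$ listed there. Moreover $g=1$. By Lemma~\ref{kill}, every graph with this characteristic polynomial is determined by its polynomial deck.
\end{exa}

\end{document}
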